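\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[A Short Exercise on the Heisenberg Group]{A Short Exercise on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\nZ}{\mathbb{Z}/n\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\begin{document}

\begin{abstract}
Simple random walk on the Heisenberg group mod $n$ mixes in order $n^2$ steps. We give a short proof which determines the distance to uniformity up to a universal factor, for every odd $n\geq 3$ and at every time. The noncommutative part of the problem is settled by one identity and the Cauchy--Schwarz inequality. The result corrects the exponent in a theorem of Bump, Diaconis, Hicks, Miclo and Widom.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
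Fix an odd integer $n\geq3$. The Heisenberg group $H(n)$ consists of the triples $(x,y,z)\in(\nZ)^3$, with product
$$(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy').$$
Let $Q$ put mass $\frac14$ on each of $(\pm1,0,0)$ and $(0,\pm1,0)$. The convolution power $Q^{*k}$ is the law of simple random walk after $k$ steps. We compare it with the uniform law $U(g)=n^{-3}$ in total variation,
$$\|Q^{*k}-U\|_{TV}=\frac12\sum_{g}|Q^{*k}(g)-U(g)|.$$
This note gives an elementary, self-contained proof of the following estimate.

\begin{theorem}\label{T1}
Put $\beta_n=\cos(\pi/n)$ for $n\geq5$, and $\beta_3=(1+\sqrt3)/4$. For all odd $n\geq 3$ and all $k\geq0$,
$$\tfrac12\,\beta_n^{\,k}\leq\|Q^{*k}-U\|_{TV}\leq e^{\pi^2}\beta_n^{\,k}.$$
\end{theorem}

To pass to exponentials, integrate $\tan t\geq t$ on $[0,\frac\pi2)$ and $\tan t\leq 2t$ on $[0,\frac\pi3]$. This gives
\begin{equation}\label{cos}
\cos t\leq e^{-t^2/2}\quad(|t|\leq\tfrac\pi2),\qquad \cos t\geq e^{-t^2}\quad(|t|\leq\tfrac\pi3).
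\end{equation}
Hence, for odd $n\geq5$ and all $k$,
\begin{equation}\label{exp}
\tfrac12\,e^{-\pi^2k/n^2}\leq\|Q^{*k}-U\|_{TV}\leq e^{\pi^2}e^{-\pi^2k/(2n^2)}.
\end{equation}
The same holds for $n=3$ if $2n^2$ is replaced by $3n^2$. So the mixing time has order $n^2$.

\begin{remark}
Theorem \ref{T1} is the main theorem of Bump, Diaconis, Hicks, Miclo and Widom \cite{BDHMW}, with a necessary correction. Their statement (we follow the arXiv version) places the distance between two universal multiples of $e^{-2\pi^2k/n^2}$, for all odd $n$ and all $k$. For $n\geq3$ that lower bound follows from (\ref{exp}). That upper bound is false, as one sees by letting $k\to\infty$ in the left half of (\ref{exp}). The walk is nearly periodic: the character $e^{\pi i(n-1)(x+y)/n}$ is an eigenfunction with eigenvalue $-\cos(\pi/n)$.

No other constant $c$ in place of $2\pi^2$ works on both sides, since this would force $\cos(\pi/n)=e^{-c/n^2}$ for all odd $n\geq5$. Theorem \ref{T1} keeps the matching rates, the universal constants and the full range of $n$ and $k$, with the only rate for which this is possible.
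\end{remark}

Section \ref{S2} reviews earlier work. Section \ref{S3} splits the spectrum of the walk according to the characters of the center, and proves Theorem \ref{T1} from one eigenvalue bound. That bound is proved in Section \ref{S4}.

\section{Background and References}\label{S2}
The passage from eigenvalues to total variation is standard; see \cite[Chapter 3]{Diaconis} and \cite[Chapter 12]{LPW}. This section describes the work closest to the rest of the argument. None of its results is needed for the proof.

\subsection{Random Walk on $H(n)$}\label{S2.1}
The order $n^2$ is due to Diaconis and Saloff-Coste. It follows, for instance, from their theory of moderate growth \cite{DSC}, which yields different constants in the upper and lower exponents. Section 2.1 of \cite{BDHMW} surveys this proof, the earlier work of Zack, and further proofs by Nash inequalities, Harnack inequalities, comparison and the methods of Stong. Diaconis and Hough \cite{DH} treat the central coordinate by rearranging blocks of steps. Hermon, Huang and Salez \cite{HHS}, extending \cite{HH}, show for a wide class of continuous time walks on large nilpotent groups that the abelianization governs both relaxation and mixing. The value $\cos(\pi/n)$ in Theorem \ref{T1} is a discrete time instance of this principle.

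Our outline is that of \cite{BDHMW}: compute the eigenvalues that come from the abelianization, and show that the others are smaller. There the second step requires the irreducible representations of $H(n)$, an auxiliary absorbing chain, two families of paths, and a separate reduction for negative eigenvalues. The proof is carried out for prime $n$. Proposition \ref{P1} below replaces all of these ingredients, and applies to composite $n$ without change.

\subsection{Harper's Operator}\label{S2.2}
If $X$ and $Y$ are unitary and $XY=\omega YX$, then $X+X^*+Y+Y^*$ is called Harper's operator. B\'eguin, Valette and \.Zuk \cite{BVZ} bounded its norm in order to study the walk on $H(\mathbb Z)$. Boca and Zaharescu \cite{BZ} found much stronger bounds by computing with the entries of its tridiagonal form; Ozawa \cite[Section 4]{Ozawa} gives a condensed account. Together with the reduction to that form, the bounds of \cite{BZ} could be used in place of ours. The sequel \cite{BDHMW2} to \cite{BDHMW} obtains a gap of order $1/n$ in three ways: from the Donoho--Stark uncertainty principle, from a harmonic oscillator limit, and from hitting times. The argument below uses only the relation $XY=\omega YX$, so it needs neither a basis nor a list of representations.

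\subsection{The Uncertainty Principle}\label{S2.3}
The model for Section \ref{S4} is Robertson's proof of the uncertainty principle \cite{Robertson}: center two operators, then apply Cauchy--Schwarz to their commutator. Massar and Spindel \cite{MS} proved an uncertainty relation for unitaries with $XY=\omega YX$, by way of their Hermitian parts, and linked it to Harper's operator. Cauchy--Schwarz is applied directly to centered unitaries in \cite{HPW} and \cite{Bong}, and Proposition \ref{P1} can also be derived from the inequality found there. The shortcut taken here is to center both unitaries at the eigenvalue being estimated and to twist the commutator by $\omega$.

\section{Fourier Analysis on the Center}\label{S3}
This section proves Theorem \ref{T1}, taking the bound (\ref{key}) from Section \ref{S4}.

\subsection{Basic Formulas}\label{S3.1}
Let $X,Y,Z$ be the unitary operators on $\ell^2(H(n))$ that send $f(g)$ to $f(gh)$, for $h=(1,0,0)$, $(0,1,0)$, $(0,0,1)$ respectively. By the group law, $Z$ commutes with $X$ and $Y$, and
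$$XY=ZYX,\qquad X^n=Y^n=Z^n=I.$$
The transition matrix of the walk is the real symmetric matrix
$$P=\tfrac14(X+X^*+Y+Y^*),$$
and $P^k(g,gh)=Q^{*k}(h)$. Let $\lambda_1,\dots,\lambda_{n^3-1}$ be its eigenvalues on the functions of sum zero, and let $\beta=\max_i|\lambda_i|$. Then
\begin{equation}\label{basic}
\beta^{2k}\leq4\|Q^{*k}-U\|_{TV}^2\leq\sum_i\lambda_i^{2k}.
\end{equation}
For the left inequality, take an eigenfunction $f$ of sum zero with eigenvalue $\pm\beta$. Scale it so that $\max|f|=1$, attained at $g$. Then
$$\beta^k=|P^kf(g)|=\Big|\sum_h\big(Q^{*k}(h)-U(h)\big)f(gh)\Big|\leq2\|Q^{*k}-U\|_{TV}.$$
The right inequality is the Upper Bound Lemma of Diaconis and Shahshahani. By Cauchy--Schwarz,
$$4\|Q^{*k}-U\|_{TV}^2\leq n^3\sum_hQ^{*k}(h)^2-1=\operatorname{tr}(P^{2k})-1.$$

\subsection{The Spectrum}\label{S3.2}
The space $\ell^2(H(n))$ is the orthogonal sum of the eigenspaces $V_\omega=\{f:Zf=\omega f\}$, where $\omega^n=1$. Each of them is invariant under $X$, $Y$ and $P$.

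The space $V_1$ consists of the functions of $(x,y)$. It has the basis $e^{2\pi i(ax+by)/n}$, $0\leq a,b<n$, of eigenfunctions of $P$, with eigenvalues
$$\frac12\cos\frac{2\pi a}n+\frac12\cos\frac{2\pi b}n=\cos\frac{\pi(a+b)}n\,\cos\frac{\pi(a-b)}n.$$
Since $n$ is odd, $(a,b)\mapsto(a+b,a-b)$ is a bijection mod $n$. So the absolute values of these eigenvalues are, with multiplicity,
\begin{equation}\label{abelian}
\cos\frac{\pi j}n\,\cos\frac{\pi l}n,\qquad j,l\in\mathbb Z,\quad |j|,|l|<\frac n2.
\end{equation}
The pair $(0,0)$ belongs to the constant function. The largest of the other values is $\cos(\pi/n)$.

Now let $\omega\neq1$, and put $s=\sin(\pi/n)\geq 2/n$. On $V_\omega$ we have $XY=\omega YX$, and $|1-\omega|\geq2s$. By Proposition \ref{P1}, every eigenvalue $\lambda$ of $P$ on $V_\omega$ satisfies
\begin{equation}\label{key}
\lambda^2\leq\frac1{1+s}.
\end{equation}

Thus $\cos(\pi/n)\leq\beta<1$. If $n\geq5$, then $s<\frac35$, so
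$$(1+s)\cos^2(\pi/n)=1+s(1-s-s^2)>1,$$
and (\ref{key}) gives $\beta=\cos(\pi/n)=\beta_n$.

\begin{example}
Let $n=3$ and $\omega\neq1$. Then $X$ cyclically permutes the three eigenspaces of $Y$ in $V_\omega$. So $V_\omega$ is a direct sum of subspaces with bases $f,Xf,X^2f$, where $Yf=f$. On each of these,
$$4P=\begin{pmatrix}2&1&1\\1&-1&1\\1&1&-1\end{pmatrix},$$
with eigenvalues $-2$ and $1\pm\sqrt3$. Since $\cos(\pi/3)=\frac12$, we get $\beta=(1+\sqrt3)/4=\beta_3$.
\end{example}

\subsection{Proof of Theorem \ref{T1}}\label{S3.3}
We have seen that $\beta=\beta_n$, so the lower bound is in (\ref{basic}).

For the upper bound it is enough to look at the single time $k=n^2$. Apply (\ref{cos}) to the values (\ref{abelian}), and apply (\ref{key}) to the remaining eigenvalues, of which there are fewer than $n^3$:
$$\sum_i\lambda_i^{2n^2}\leq\bigg[\Big(\sum_{j\in\mathbb Z}e^{-\pi^2j^2}\Big)^2-1\bigg]+n^3\Big(1+\frac2n\Big)^{-n^2}\leq3+1.$$
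The last step uses $\sum_je^{-\pi^2j^2}\leq\sum_j3^{-|j|}=2$, together with $(1+\frac2n)^n\geq3$ and $n^3\leq3^n$. For $k\geq n^2$ we have $\lambda_i^{2k}\leq\beta^{2(k-n^2)}\lambda_i^{2n^2}$, so (\ref{basic}) gives
$$\|Q^{*k}-U\|_{TV}\leq\beta^{\,k-n^2}.$$
This also holds for $k<n^2$, when the right side exceeds $1$. Finally, $\beta^{-n^2}\leq(\cos\frac\pi n)^{-n^2}\leq e^{\pi^2}$ by (\ref{cos}). \qed

\section{The Eigenvalue Bound}\label{S4}
It remains to prove the estimate behind (\ref{key}). It treats both ends of the spectrum at once.

\begin{proposition}\label{P1}
Let $X$ and $Y$ be unitary matrices with $XY=\omega YX$ for a scalar $\omega$. Every eigenvalue $\lambda$ of $\frac14(X+X^*+Y+Y^*)$ satisfies
$$\lambda^2\leq\frac1{1+\frac12|1-\omega|}.$$
\end{proposition}

\begin{proof}
Let $f$ be a unit eigenvector. Then $\lambda$ is real, and $m=\langle(X+Y)f,f\rangle$ has real part $2\lambda$. In particular $|\lambda-m|\geq|\lambda|$. Put $A=X-\lambda I$ and $B=Y-\lambda I$. Expanding,
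\begin{gather*}
AB-\omega BA=(1-\omega)\,\lambda\,(\lambda I-X-Y),\\
\|Af\|^2+\|Bf\|^2=2+2\lambda^2-2\lambda\operatorname{Re}m=2(1-\lambda^2).
\end{gather*}
Since $A$ and $B$ are normal, $\|A^*f\|=\|Af\|$ and $\|B^*f\|=\|Bf\|$. As $|\omega|=1$, Cauchy--Schwarz gives
\begin{align*}
|1-\omega|\,\lambda^2&\leq|(1-\omega)\lambda(\lambda-m)|=|\langle Bf,A^*f\rangle-\omega\langle Af,B^*f\rangle|\\
&\leq2\|Af\|\,\|Bf\|\leq2(1-\lambda^2).
\end{align*}
Solving for $\lambda^2$ finishes the proof.
\end{proof}

\begin{remark}
Little is lost in this argument. Equality holds for $X=Y=I$, and for two anticommuting Pauli matrices. For $\omega=e^{2\pi i/n}$ the bound reads $|\lambda|\leq1-\frac{\pi}{2n}+O(n^{-2})$. The top eigenvalue of the corresponding $n\times n$ Harper matrix is $1-\frac\pi{2n}+o(n^{-1})$, by \cite[Theorem 2]{BDHMW2}.
\end{remark}

\end{document}
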